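# The cycle random walk on the torus converges to the heat flow: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonis, Decreusefond, Tran and Zhang introduced a random walk on the cycles of a simplicial complex. Their main theorem says that, under a conjectured bound on the flat norm, every diffusive limit point of the walk on the triangulated torus solves a certain martingale problem. We give a short proof of a stronger statement. A pointwise comparison with the voter model shows that the noise vanishes, so the whole sequence converges in probability to the heat flow. The flat norm bound is needed only at time zero. The same comparison shows that the conjectured bound follows from its time-zero case.

## 1. Setting and results

### The walk

We use the setting of [1, §4]. Let $\mathbb T=\mathbb R^2/\Gamma$ with $\Gamma=2\mathbb Z\times\sqrt3\,\mathbb Z$. Put $\epsilon=1/n$, and let $\Lambda$ be the lattice generated by $(2\epsilon,0)$ and $(\epsilon,\sqrt3\epsilon)$. We take $n\ge4$ even, so that the equilateral triangulation with vertex set $\Lambda$ descends to $\mathbb T$. It has $3n^2$ edges of length $2\epsilon$ and $2n^2$ triangles of area $\sqrt3\epsilon^2$. Triangles are oriented counterclockwise.

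A *cycle* is a chain $\sigma=\sum_e\sigma(e)e$ with zero boundary and, as in [1, §4.2], integer coefficients. Let $g_\tau(\sigma)$ be the sum of the coefficients of $\sigma$ along the oriented boundary $\partial\tau$ of a triangle $\tau$. The diffusively rescaled walk $X^n$ has generator

$$\mathcal AF(\sigma)=n^2\sum_\tau|g_\tau(\sigma)|\,\Big[F\big(\sigma-\operatorname{sgn}(g_\tau(\sigma))\,\partial\tau\big)-F(\sigma)\Big].$$

Define the normalized length

$$\ell(\sigma)=\epsilon^2\sum_e|\sigma(e)|.$$

Each edge lies in two triangles, so the total jump rate is at most $2n^4\ell(\sigma)$.

### Currents

A chain acts on 1-forms $\phi=\phi^1dz_1+\phi^2dz_2$ by $\langle\sigma,\phi\rangle=\int_\sigma\phi$. Let $\|\phi\|_{C^p}$ be the sum of the sup norms of all derivatives of $\phi^1,\phi^2$ of order at most $p$. The dual space is $\mathfrak C_{1,p}$, and we write $\|\cdot\|_{-p}$ for its norm.

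The flat norm $\|\sigma\|_F$ is the infimum of $\operatorname{mass}(R)+\operatorname{mass}(U)$ over all decompositions $\sigma=R+\partial U$ into currents. Here mass is the norm dual to the $C^0$ norm. In particular,

$$|\langle\sigma,\phi\rangle|\le\|\sigma\|_F\,\max(\|\phi\|_{C^0},\|d\phi\|_\infty).\tag{1}$$

Let $\mathfrak L^\uparrow=*d{*d}$. Explicitly, if $\psi=*d\phi=\partial_1\phi^2-\partial_2\phi^1$, then $\mathfrak L^\uparrow\phi=-\partial_2\psi\,dz_1+\partial_1\psi\,dz_2$. With $\Delta$ the componentwise Laplacian,

$$\Delta\phi-\mathfrak L^\uparrow\phi=d(\partial_1\phi^1+\partial_2\phi^2),\tag{2}$$

and cycles annihilate the right side. The heat semigroup $S_t=e^{t\Delta}$ acts on forms by convolution and on currents by duality. It commutes with $d$ and contracts each norm $\|\cdot\|_{-p}$.

### The known result

Conjecture 33 of [1, §4.4.2] is the bound

$$\limsup_n\ \mathbb E\sup_{t\le T}\|X^n_t\|_F<\infty\qquad\text{for every }T.\tag{C}$$

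The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 36, §4.4.3]). *Assume (C). Assume that $X_0^n\to X_0$ in probability in $\mathfrak C_{1,4}$, with $\sup_n\mathbb E\|X_0^n\|_{-4}<\infty$. Then $(X^n)$ is tight in $\mathbb D(\mathbb R_+,\mathfrak C_{1,4})$, and every limit point $X$ is continuous. For test functions $F$ and $C^4$ forms $\phi$, with $Y_t=\langle X_t,\phi\rangle$, the process*

$$F(Y_t)-F(Y_0)-\int_0^t\Big[F'(Y_s)\langle X_s,\mathfrak L^\uparrow\phi\rangle+3F''(Y_s)\langle\widetilde X_s,(*d\phi)^2\rangle\Big]ds\tag{3}$$

*is a square-integrable martingale with bracket*

$$\lim_n\ n^2\!\int_0^tF'(\langle X^n_s,\phi\rangle)^2\sum_\tau|g_\tau(X_s^n)|\langle\partial\tau,\phi\rangle^2ds=\int_0^tF'(Y_s)^2\langle\widetilde X_s,(*d\phi)^2\rangle\,ds.\tag{4}$$

Here $\widetilde X_s$ is the limit of $\epsilon$ times the arclength measure of approximating cycles, counted with multiplicity. Such a limit depends on the approximating sequence. As in [1, Appendix C], we take it along the walk $X^n_s$ itself. The approximating measure then has total mass $2\ell(X^n_s)$.

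The only earlier proof I know is that of [1, §4.5 and Appendices A–C]. It expands the generator using a mollified Voronoi weight and explicit integrals over triangles. It then uses the tightness criteria of Aldous–Rebolledo and Jakubowski, Skorokhod representation, and martingale measures. It leaves open both (C) and the uniqueness of the limit.

### What is new

We assume only the time-zero case of (C):

$$\limsup_n\ \mathbb E\|X_0^n\|_F<\infty.\tag{C$_0$}$$

**Theorem 1.** *Assume* (C$_0$), *and let $t,T>0$.*

1. *$\mathbb E\,\ell(X^n_t)\to0$, and $\delta_n:=\mathbb E\int_0^T\ell(X^n_s)\,ds\to0$.*
2. *$\mathbb E\sup_{s\le T}\|X^n_s-S_sX^n_0\|_{-3}\le C(\delta_n+\sqrt{\delta_n})$.*
3. *If $X_0^n\to X_0$ in probability in $\mathfrak C_{1,4}$, then $\sup_{s\le T}\|X^n_s-S_sX_0\|_{-4}\to0$ in probability. All conclusions of Theorem A hold, for every $F\in C^2(\mathbb R)$. Moreover $\widetilde X_t=0$, and the martingale (3) is identically zero.*

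Thus Theorem 1 contains Theorem A and identifies the unique limit. By Itô's formula, the coefficients of $\widetilde X$ in (3) and (4) are compatible only if those terms vanish. This vanishing, which is not discussed in [1], is therefore necessary for Theorem A as printed. It also makes the statement true with any other choice of the two coefficients.

Sections 2–4 prove Theorem 1 and use no result of [1]. Section 5, which is not needed for Theorem 1, proves that (C$_0$) implies (C).

The guiding idea is the classical duality between the voter model and coalescing random walks, which gives clustering in dimension two [2, 4]. When heights take only the values $0$ and $1$, our walk is the boundary of a voter model. For general cycles, we show that the duality survives as an inequality. The heat equation limit for the voter model in dimension at least three is due to Presutti and Spohn [5].

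**Conventions.** Constants $C$ are absolute. We have

$$\mathcal A\sum_e\sigma(e)^2=n^2\sum_\tau(3|g_\tau|-2g_\tau^2)\le2n^4.$$

By the usual stopping argument, the walk from a fixed cycle does not explode and has locally bounded second moments. Hence Dynkin's formula, with a square-integrable martingale, applies to every function with bounded jumps. Random initial cycles are handled by conditioning on $X^n_0$.

## 2. Two inequalities for heights

Lift a cycle $\sigma$ to the plane, and identify each planar triangle with its centre. The centres form a hexagonal lattice, with adjacency $\sim$ and edge length $2\epsilon/\sqrt3$. Since the plane is simply connected, there is an integer-valued function $H$ on the triangles, unique up to a constant, such that

$$\sigma(e)=H(\text{triangle left of }e)-H(\text{triangle right of }e).$$

We also regard $H$ as a piecewise constant function on $\mathbb R^2$. It need not be periodic, but $H(x)-H(y)$ is invariant under simultaneous translation of $x$ and $y$ by $\Gamma$. Put

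$$D_\sigma(x,y)=|H(x)-H(y)|.$$

In these terms the walk is as follows. If $k=\sum_{x'\sim x}(H(x')-H(x))$, then at rate $n^2|k|$ the heights on $x+\Gamma$ all change by $\operatorname{sgn}k$.

Let $B,B'$ be independent walks on the planar hexagonal lattice, each jumping to each neighbour at rate $n^2$. Let $\mathcal G$ be the generator of the pair $(B,B')$.

**Lemma 2.** *For all $\sigma,x,y$ we have $\mathcal AD_\sigma(x,y)\le\mathcal GD_\sigma(x,y)$, where $\mathcal A$ acts on $\sigma$ and $\mathcal G$ acts on $(x,y)$.*

*Proof.* For integers $m,k_1,k_2,k_3$ and $k=k_1+k_2+k_3$,

$$|k|\big(|m+\operatorname{sgn}k|-|m|\big)\le\sum_{i}\big(|m+k_i|-|m|\big).\tag{5}$$

For $m=0$ this is the triangle inequality. For $m\ne0$ the left side equals $k\operatorname{sgn}m$, and the $i$-th term on the right is at least $k_i\operatorname{sgn}m$.

Take $m=H(x)-H(y)$ and $k_i=H(x_i)-H(x)$, where $x_1,x_2,x_3$ are the neighbours of $x$. If $x-y\notin\Gamma$, add (5) to its counterpart at $y$ and multiply by $n^2$. If $x-y\in\Gamma$, no jump changes $m$, so

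$$\mathcal AD_\sigma(x,y)=0\le n^2\sum_i\big(|m+k_i|+|m-k_i|-2|m|\big)=\mathcal GD_\sigma(x,y).\qquad\square$$

The second inequality is an instance of the homotopy formula for currents [3, §4.1.9]. We prove it directly.

**Lemma 3.** *For all $\sigma,x,y$,*

$$\epsilon^2\sum_{a\in\Lambda/\Gamma}D_\sigma(x+a,y+a)\le2(1+|x-y|)\,\|\sigma\|_F.$$

*Proof.* Let $v=y-x$. For a smooth function $f$ on $\mathbb T$ with $|f|\le1$, set

$$\phi(z)=\Big(\int_0^1f(z-sv)\,ds\Big)(v_1dz_2-v_2dz_1).$$

Then $\|\phi\|_{C^0}\le2|v|$, and $*d\phi(z)=f(z)-f(z-v)$ is bounded by $2$.

For almost every $z$, the difference $H(z)-H(z+v)$ is the signed number of crossings of the lifted cycle by the segment $[z,z+v]$. This segment crosses an edge $e=[p,p+b]$ exactly when $z=p+rb-sv$ with $r,s\in[0,1]$, and the sign is that of $\det(v,b)$. The signed integral of $f$ over this parallelogram is

$$\det(v,b)\int_0^1\!\!\int_0^1f(p+rb-sv)\,ds\,dr=\int_e\phi.$$

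Summing over edges gives $\int_{\mathbb T}f(z)(H(z)-H(z+v))\,dz=\langle\sigma,\phi\rangle$. Apply (1) and take the supremum over $f$:

$$\int_{\mathbb T}|H(z)-H(z+v)|\,dz\le2(1+|v|)\|\sigma\|_F.$$

On the inscribed disc of the triangle $x+a$, the integrand equals $D_\sigma(x+a,y+a)$. These discs are disjoint, and each has area $\pi\epsilon^2/3>\epsilon^2$. $\square$

## 3. The normalized length vanishes

We prove part 1 of Theorem 1.

Start $B,B'$ at neighbours $x\sim y$, and let $\zeta$ be their first meeting time. By scaling and symmetry, $\mathbb P(\zeta>t)=q(n^2t)$ for a function $q$ that does not depend on $n,x,y$.

We have $q(s)\to0$ as $s\to\infty$. Otherwise, each separation of the two walks would be the last with a fixed positive probability, and their expected total time together would be finite. But if $p_s$ denotes their symmetric transition kernel, that expected time is $\int_0^\infty p_{2s}(x,y)\,ds$. This is infinite because the hexagonal lattice is recurrent.

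Fix $X^n_0=\sigma$ and set $u_t(x,y)=\mathbb E D_{X^n_t}(x,y)$ for all pairs $x,y$. This function vanishes on the diagonal. For fixed $n$ and bounded times, it is Lipschitz in $t$ and grows at most linearly in $|x-y|$. Lemma 2 gives $\partial_tu\le\mathcal Gu$, so $s\mapsto u_{t-s}(B_s,B'_s)$ is a submartingale. Stopping it at $\zeta\wedge t$ gives

$$\mathbb E D_{X^n_t}(x,y)\le\mathbb E_{x,y}\big[D_\sigma(B_t,B'_t);\ \zeta>t\big].\tag{6}$$

Fix a triangle $x$. The pairs $(x+a,y+a)$, with $y\sim x$ and $a\in\Lambda/\Gamma$, correspond bijectively to the edges of the torus. Sum (6) over these pairs, using translation invariance of the walks and then Lemma 3:

$$\mathbb E\,\ell(X^n_t)\le2\|\sigma\|_F\sum_{y\sim x}\mathbb E_{x,y}\big[1+|B_t-B'_t|;\ \zeta>t\big].$$

The process $B-B'$ is a martingale that makes jumps of length $2\epsilon/\sqrt3$ at rate $6n^2$. Hence $\mathbb E_{x,y}|B_t-B'_t|^2=\frac43\epsilon^2+8t$. By Cauchy–Schwarz, and after averaging over the initial cycle,

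$$\mathbb E\,\ell(X^n_t)\le C\sqrt{(1+t)\,q(n^2t)}\ \ \mathbb E\|X^n_0\|_F.$$

Part 1 follows from (C$_0$) and dominated convergence. $\square$

## 4. Convergence to the heat flow

Both the error in the drift and the noise are controlled by $\ell$.

### Proof of part 2

**Drift.** Let $\psi=*d\phi$, and let $\tau_e^+,\tau_e^-$ be the triangles to the left and right of an edge $e$. By Stokes' formula,

$$\mathcal A\langle\sigma,\phi\rangle=-n^2\sum_\tau g_\tau(\sigma)\int_\tau\psi=\sum_e\sigma(e)\,n^2\Big(\int_{\tau_e^-}\psi-\int_{\tau_e^+}\psi\Big).$$

Suppose that $\psi$ is affine on these two triangles, and let $\nu$ be the left unit normal of $e$. Then the coefficient of $\sigma(e)$ is

$$-n^2\cdot\sqrt3\epsilon^2\cdot\frac{2\epsilon}{\sqrt3}\,\partial_\nu\psi=-2\epsilon\,\partial_\nu\psi=\int_e\mathfrak L^\uparrow\phi.$$

In general, replace $\psi$ by its affine Taylor polynomial at the midpoint of $e$. This changes both the coefficient and $\int_e\mathfrak L^\uparrow\phi$ by at most $C\epsilon^2\|\phi\|_{C^3}$. Summing over edges and using (2), we get

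$$\mathcal A\langle\sigma,\phi\rangle=\langle\sigma,\Delta\phi\rangle+\langle r(\sigma),\phi\rangle,\qquad\|r(\sigma)\|_{-3}\le C\ell(\sigma).\tag{7}$$

**Noise.** Let $M_t(\phi)$ be the Dynkin martingale of $\langle X^n_t,\phi\rangle$, started at zero. In state $\sigma$, its bracket grows at rate

$$n^2\sum_\tau|g_\tau(\sigma)|\,|\langle\partial\tau,\phi\rangle|^2\le6\|d\phi\|_\infty^2\,\ell(\sigma).\tag{8}$$

Doob's inequality gives $\mathbb E\sup_{t\le T}|M_t(\phi)|^2\le24\|d\phi\|_\infty^2\delta_n$.

**Variation of constants.** Define a current $N_t\in\mathfrak C_{1,3}$ by

$$X^n_t-S_tX^n_0=\int_0^tS_{t-s}\,r(X^n_s)\,ds+N_t,$$

where the integral is understood after pairing with a test form. By (7), the supremum over $t\le T$ of the $\|\cdot\|_{-3}$ norm of the integral has expectation at most $C\delta_n$.

To bound $N$, take the forms $\phi=\phi_{\xi,j}=e^{i\xi\cdot z}dz_j$, with $\xi\in\pi\mathbb Z\times\frac{2\pi}{\sqrt3}\mathbb Z$ and $j=1,2$. Since $\Delta\phi=-|\xi|^2\phi$, equation (7) gives

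$$\langle N_t,\phi\rangle=\int_0^te^{-|\xi|^2(t-s)}dM_s(\phi)=M_t(\phi)-|\xi|^2\int_0^te^{-|\xi|^2(t-s)}M_s(\phi)\,ds.$$

Thus $\sup_{t\le T}|\langle N_t,\phi\rangle|\le2\sup_{t\le T}|M_t(\phi)|$. By Cauchy–Schwarz and Parseval's identity,

$$\|N_t\|_{-3}^2\le C\sum_{\xi,j}\frac{|\langle N_t,\phi_{\xi,j}\rangle|^2}{(1+|\xi|^2)^3}.$$

Therefore

$$\mathbb E\sup_{t\le T}\|N_t\|_{-3}^2\le C\delta_n\sum_\xi\frac{|\xi|^2}{(1+|\xi|^2)^3}\le C\delta_n.\qquad\square$$

### Proof of part 3

Put $X_t=S_tX_0$. By parts 1 and 2,

$$\sup_{t\le T}\|X^n_t-X_t\|_{-4}\le\sup_{t\le T}\|X^n_t-S_tX^n_0\|_{-3}+\|X^n_0-X_0\|_{-4}\longrightarrow0$$

in probability. Each path $t\mapsto S_tX^n_0$ is continuous in $\mathfrak C_{1,4}$, because $\|S_t\phi-S_s\phi\|_{C^0}\le|t-s|\,\|\Delta\phi\|_{C^0}$. Along a subsequence these paths converge uniformly to $X$ almost surely, so $X$ is continuous.

All these processes take values in one separable closed subspace of $\mathfrak C_{1,4}$, spanned by the heat flows of the countably many cycles. So the convergence implies tightness, and $X$ is the only limit point.

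It remains to check (3) and (4). Part 1 gives $\widetilde X_t=0$ for $t>0$, so the right side of (4) is zero. The left side is zero, as a limit in probability, by (8), part 1, and the tightness of $\sup_{s\le t}|\langle X^n_s,\phi\rangle|$.

By (1), $\|X^n_0\|_{-1}\le\|X^n_0\|_F$. Fatou's lemma along an almost surely convergent subsequence shows that, almost surely, $X_0$ extends continuously to $C^1$ forms. Hence $\sup_t\|X_t\|_{-1}<\infty$, and $\langle X_t,\mathfrak L^\uparrow\phi\rangle$ is well defined for $\phi\in C^4$.

As a limit of cycles, $X_0$ annihilates smooth exact forms, and so does each $X_t$. The heat equation and (2) now give

$$\langle X_t,\phi\rangle=\langle X_0,\phi\rangle+\int_0^t\langle X_s,\mathfrak L^\uparrow\phi\rangle\,ds$$

for smooth $\phi$, and by density for $\phi\in C^4$. By the chain rule, (3) is identically zero. It is therefore a square-integrable martingale with bracket (4). This proves Theorem 1, and with it Theorem A. $\square$

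## 5. The flat norm conjecture

**Theorem 4.** *Condition* (C$_0$) *implies* (C).

*Proof.* Let $w(v)=\exp(-\sqrt{1+|v|^2})$, and define the seminorm

$$\Psi(\sigma)=\epsilon^4\sum_{(x,y)}w(x-y)D_\sigma(x,y).$$

The sum runs over pairs of planar triangles modulo simultaneous translation by $\Gamma$. Grouping the pairs into $\Lambda$-orbits and applying Lemma 3 gives $\Psi(\sigma)\le C\|\sigma\|_F$.

For the reverse bound, fix $\chi\in C_c^\infty(\mathbb R^2)$ whose $\Gamma$-translates sum to $1$. For any triangle $x$, Stokes' formula applied to $\chi\phi$ gives

$$\langle\sigma,\phi\rangle=\int_{\mathbb R^2}(H-H(x))\,d\chi\wedge\phi+\int_{\mathbb R^2}(H-H(x))\,\chi\,d\phi.$$

This is a decomposition $\sigma=R+\partial U$ of total mass at most $C\int_{\operatorname{supp}\chi}|H-H(x)|$. Averaging over the $2n^2$ triangles $x$ with centre in a fixed fundamental rectangle gives $\|\sigma\|_F\le C\Psi(\sigma)$.

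The second derivatives of $w$ are bounded by $Cw$, and $w$ varies by a bounded factor over distances at most $1$. Since $\sum_{x'\sim x}(x'-x)=0$, Taylor's formula gives $\mathcal G[w(x-y)]\le Cw(x-y)$. The operator $\mathcal G$ is symmetric for counting measure, so Lemma 2 yields $\mathcal A\Psi\le C\Psi$. All the sums involved converge absolutely, because $D_\sigma$ grows at most linearly.

Each jump changes $\Psi$ by at most $\Psi(\partial\tau)\le C\|\partial\tau\|_F\le C\epsilon^2$, and the total jump rate is at most $2n^4\ell$. The Dynkin martingale $M$ of $\Psi(X^n_t)$ therefore satisfies $\mathbb E\sup_{t\le T}M_t^2\le C\delta_n$. Gronwall's lemma gives

$$\sup_{t\le T}\Psi(X^n_t)\le e^{CT}\Big(\Psi(X^n_0)+\sup_{t\le T}|M_t|\Big).$$

Taking expectations,

$$\mathbb E\sup_{t\le T}\|X^n_t\|_F\le Ce^{CT}\big(\mathbb E\|X^n_0\|_F+\sqrt{\delta_n}\big).$$

Now (C) follows from (C$_0$) and part 1 of Theorem 1. $\square$
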